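\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rad}{rad}
\newcommand{\XX}{\mathbb X}
\newcommand{\Af}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
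\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On derived Hall numbers for quivers with relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruan and Zhang proved that the derived Hall numbers of Dynkin and tame quivers are rational functions of the size of the ground field. We determine which bound quiver algebras have this property over all sufficiently large finite fields, assuming that the quiver is acyclic or that the relations are homogeneous. Besides the algebras derived equivalent to Dynkin or tame quivers, they are the gentle algebras which have at most one cycle, or a bipartite Brauer graph, or characteristic two. For every gentle algebra two rational functions suffice, one for each parity of the degree of the field extension.
\end{abstract}

\maketitle

\section{Introduction}

The structure constants of the Hall algebra of a quiver over a finite field count submodules of prescribed type and cotype. Ringel \cite{R} showed that for Dynkin quivers they are polynomials in the size of the field. Hubery \cite{Hu} and Deng and Ruan \cite{DR} extended this to tame quivers, and many of these polynomials are computed in \cite{CDR}. No such result is expected for wild quivers, since every projective variety is a quiver Grassmannian \cite{Re}.

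To\"en \cite{T} and Xiao and Xu \cite{XX} attached Hall algebras to derived categories. Ruan and Zhang \cite{RZ} proved that the derived Hall numbers of Dynkin and tame quivers are given by rational functions, which they call generic functions. Later work has treated gentle algebras. Derived Hall algebras of gentle one-cycle algebras are described in \cite{BS,CY,Liu}. Cooper and Samuelson \cite{CS} and Haiden \cite{H1,H2} relate the Hall algebras of the corresponding Fukaya categories to skein theory, and it is remarked in \cite{H1} that the motives one meets there are of Artin--Tate type.

This raises the question of exactly which algebras have generic functions. We answer it, over sufficiently large fields, for all acyclic quivers with arbitrary relations and for all quivers with homogeneous relations. The only algebras beyond those covered by \cite{RZ} are gentle. For a gentle algebra there is a single obstruction, which comes from quadratic residues, and we determine when it occurs. We do not settle the case of a non-gentle algebra with oriented cycles and no suitable grading.

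For the existence part we cut a variety of extensions into tori and affine spaces, and use Springer theory to separate the Jordan types of band complexes. The decomposition follows ideas of Deodhar \cite{Deo}, Henry and Rutherford \cite{HR} and Haiden \cite{H2}, and the refinement of flags which precedes it is modelled on \cite{Lu}. For the converse we add one vertex at a time, as in the classification of derived tame tree algebras \cite{Br}. The basic counterexample comes from the poset of Nazarova and Zavadskij \cite{NZ}, and a torus action carries it from a covering down to the algebra. Tubular algebras need a separate $p$-adic argument. The count used there was suggested by Kontsevich's Hecke kernel for four points on the projective line \cite{Ko}.

Section 2 recalls derived Hall numbers, gentle algebras and one-point extensions. Section 3 states the Main Theorem and proves three lemmas on counting points. Sections 4, 5 and 6 treat the gentle, the tubular and the general case.

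\section{Preliminaries}

\subsection{}
Let $k$ be a finite field with $q$ elements and characteristic $p$. Let $A=kQ/I$, where $Q$ is finite and connected and $I$ is admissible. A superscript $E$ denotes extension of scalars to a field $E$. For $X,Y,L\in D^b(A)$, let $\Ext(X,Y)_L$ be the set of morphisms $\xi$ which fit into a triangle $Y\to L\to X\xrightarrow{\xi}Y[1]$. Put $\{M,N\}=\prod_{i>0}|\Hom(M[i],N)|^{(-1)^i}$. By \cite[Section 2.2]{RZ}, the derived Hall number is
\begin{equation}\label{F}
F_{X,Y}^L=|\Ext(X,Y)_L|\cdot\frac{|\Aut L|\,\{L,L\}\,\{X,Y[1]\}}{|\Aut X|\,\{X,X\}\,|\Aut Y|\,\{Y,Y\}}.
\end{equation}

A finite extension $E/k$ is \emph{conservative} for $\{X,Y,L\}$ if all indecomposable summands $N$ of these objects stay indecomposable over $E$. This means that $[E:k]$ is prime to the least common multiple $d$ of the degrees $[\End N/\rad\End N:k]$. If $d=1$ we call the objects \emph{split}. In general they become split over $\mathbb F_{q^d}$. On conservative extensions the fraction in \eqref{F} is a nonzero rational function of $|E|$.

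\subsection{}
We use the following description of finite dimensional gentle algebras; see \cite{BD,Sch}. Take finitely many finite linearly ordered sets, called \emph{threads}. Their elements are called \emph{positions}. Take a two-to-one map $h\mapsto v(h)$ from the set of all positions onto $Q_0$. The algebra consists of the tuples of upper triangular matrices, one for each thread, whose diagonal entries agree at the two positions of each vertex. The threads are the maximal nonzero paths, together with some trivial paths. The \emph{Brauer graph} $\Gamma_A$ has the threads as vertices, and each $v\in Q_0$ is an edge joining the threads of its two positions. Its first Betti number is $|Q_1|-|Q_0|+1$.

A reduced walk in $\Gamma_A$ enters a thread at one position and leaves it at another. It is \emph{graded} if its edges carry integer degrees which go up by one when it passes to a smaller position, and down by one otherwise. A graded walk defines a complex of projective modules, with one summand for each edge and one matrix entry for each passage. With all entries equal to $1$ this is a \emph{string complex}. A closed graded walk $\gamma$, with one entry equal to $c\ne0$ and the others equal to $1$, defines a complex $B(\gamma,c)$.

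We need the following facts over $\bar k$ \cite{BM,BD}. String complexes are indecomposable, and so is $B(\gamma,c)$ if $\gamma$ is not a proper power. Every indecomposable object of the bounded derived category is either a string complex, possibly unbounded, or a bounded band complex attached to a closed graded walk.

\subsection{}
Here the ground field is $\bar k$. Let $\cB$ be the derived category of a bound acyclic quiver and let $M\in\cB$. The \emph{one-point extension} $\cB[M]$ is the perfect derived category of the corresponding triangular dg algebra. It is generated by $\cB$ and an exceptional object $\cE$, a shift of the new simple module, with
\[
\Hom^*(\cB,\cE)=0,\qquad \Hom^*(\cE,-)|_{\cB}\cong\Hom^*(M,-),
\]
and these properties characterize it. In particular, the derived category of a bound acyclic quiver is a one-point extension of the subcategory generated by all indecomposable projectives but one.

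We use the notation $\vec x_i,\vec c,\vec\omega$ of \cite{GL1} for a weighted projective line $\XX$, and the following facts \cite{GL1,GL2,LM}.
\begin{itemize}
\item The domestic lines with three weighted points are derived equivalent to the quivers of types $\widetilde D$ and $\widetilde E$. They have exceptional bundles of rank two, and their indecomposable bundles correspond to transjective objects.
\item If $\XX$ is wild, $D^b(\coh\XX)$ contains the derived category of a wild star.
\item If $S$ is a simple sheaf, then $D^b(\coh\XX)[S]\simeq D^b(\coh\XX')$, where $\XX'$ is obtained by raising the weight at the support of $S$ by one.
\item If $\XX$ is tubular, the order of $\vec\omega$ is the largest weight, and every indecomposable object is sent to a bundle by some autoequivalence.
\end{itemize}

\section{Main result}

\begin{definition}[\cite{RZ}]
The \emph{generic functions exist} for $A$ if for all $X,Y,L\in D^b(A)$ there is $\varphi\in\mathbb Q(T)$ with $\varphi(|E|)=F^{L^E}_{X^E,Y^E}$ for every conservative extension $E$.
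\end{definition}

A statement holds for all \emph{sufficiently large} finite fields if it holds for those containing some fixed finite extension of $k$. We consider the following hypothesis.
\begin{itemize}
\item[(H)] The arrows of $Q$ can be given nonnegative integer weights such that $I$ is homogeneous and every oriented cycle has positive weight.
\end{itemize}
It holds for every $I$ if $Q$ is acyclic. It holds for every $Q$ if $I$ is homogeneous for path length, for instance monomial or quadratic.

\begin{main}
Let $A=kQ/I$ satisfy {\rm(H)}. The generic functions exist for $A^K$ for all sufficiently large finite fields $K$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $A^{\bar k}$ is derived equivalent to the path algebra of a Dynkin or an acyclic tame quiver;
\item[(b)] $A^{\bar k}$ is gentle, and $|Q_1|\le|Q_0|$, or its Brauer graph is bipartite, or $p=2$.
\end{itemize}
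\end{main}

For gentle algebras we prove more, and without enlarging the field.

\begin{theorem}\label{parity}
Let $A$ be gentle and $X,Y,L\in D^b(A)$. There are $\varphi_0,\varphi_1\in\mathbb Q(T)$ such that $F^{L^E}_{X^E,Y^E}=\varphi_i(|E|)$ for every conservative extension $E$ with $[E:k]\equiv i\pmod 2$. If $\Gamma_A$ is bipartite or $p=2$, one can take $\varphi_0=\varphi_1$.
\end{theorem}

\begin{remark}
Let $Q$ have arrows $a,a':1\to2$, $b:2\to3$, $b':2\to4$ and $c:3\to4$, and let $ba$ and $b'a'$ be the only nonzero paths of length two. The Brauer graph is a triangle with one doubled edge. So this algebra has generic functions over all large fields exactly when $p=2$.
\end{remark}

We call a category over $\bar k$, with a model over a finite field, \emph{bad} if it is false that its generic functions exist over all sufficiently large finite fields. All functors below are given by finitely many data, so they are defined over some finite field. Hence badness is preserved by our equivalences and passes from a full subcategory to the whole category.

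We now make some preparations. For a constructible set $Z$ over $k$ there is a unique finite expression $|Z(\mathbb F_{q^n})|=\sum_\alpha m_\alpha\alpha^n$ with $m_\alpha\in\ZZ$ and $\alpha\in\overline{\mathbb Q}{}^\times$. We call the $\alpha$ with $m_\alpha\ne0$ the \emph{roots} of $Z$.

\begin{lemma}\label{roots}
{\rm(1)} If $|Z(\mathbb F_{q^n})|$ is a rational function of $q^n$, then all roots are powers of $q$.

{\rm(2)} If $\alpha^d\in q^{d\ZZ}$ for all roots $\alpha$, then $|Z(\mathbb F_{q^n})|$ is given by one polynomial in $q^n$ for all $n$ prime to $d$.
\end{lemma}

\begin{proof}
(1) The group algebra of $\overline{\mathbb Q}{}^\times$ is free over the group algebra of $q^\ZZ$, which is a domain. After clearing denominators, the components on the nontrivial cosets must vanish.

(2) The count is $\sum_i(\sum_\zeta m_{\zeta q^i}\zeta^n)q^{in}$ with $\zeta^d=1$. Since the counts are rational, $m_\alpha$ is Galois invariant. So the inner sums are the same for all $n$ prime to $d$.
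\end{proof}

Let $\Theta$ be $q^\ZZ$ or $\pm q^\ZZ$. A variety over $k$ is \emph{$\Theta$-Tate} if all eigenvalues of Frobenius on its compactly supported $\ell$-adic cohomology lie in $\Theta$. A variety filtered by closed subsets with $\Theta$-Tate strata is $\Theta$-Tate. An \emph{affine fibration} is a flat surjection $f$ whose reduced geometric fibres are affine spaces of a fixed dimension $a$. The trace map then gives $Rf_!\mathbb Q_\ell=\mathbb Q_\ell(-a)[-2a]$, so the source is $\Theta$-Tate if and only if the target is.

\begin{lemma}\label{springer}
Let $H$ be a product of general linear groups, $U$ its upper unitriangular subgroup and $s\in H(k)$ diagonal. Let $Z\to H$ be an $H$-equivariant morphism, where $H$ acts on itself by conjugation. If $Z|_{sU}$ is $\Theta$-Tate, so is the fibre $Z_h$ for every $h\in sU(k)$.
\end{lemma}

\begin{proof}
Let $B$ be the upper triangular subgroup and $\rho:H\times_BsU\to H$ the conjugation map. It is induced from the Springer resolution of the centralizer of $s$, and its fibres over rational points are paved by affine spaces. By \cite{BoM}, $R\rho_*\mathbb Q_\ell=\bigoplus_C\mathcal K_C$, where $C$ runs through the classes meeting $sU$ and $\mathcal K_C$ is geometrically a nonzero multiple of a shifted intersection complex of $\overline C$. Centralizers in $H$ are connected. So on each class the cohomology sheaves of $\mathcal K_C$ are geometrically constant, with eigenvalues in $q^\ZZ$. On $C$ exactly one of them is nonzero.

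By the Bruhat decomposition $H\times_BZ|_{sU}$ is $\Theta$-Tate, and its cohomology has $H^*_c(Z,\mathcal K_C)$ as a direct summand. Induction on $\dim C$ shows that each $Z|_C$ is $\Theta$-Tate. For $h\in C$, the map $H\times Z_h\to Z|_C$ is a torsor under the centralizer of $h$, which is a product of general linear groups extended by a unipotent group. By the Leray spectral sequence $H\times Z_h$ is $\Theta$-Tate, and the K\"unneth formula finishes the proof.
\end{proof}

\begin{lemma}\label{monomial}
Let $S\subset\Gm^r$ be defined by equations which set Laurent monomials equal to elements of $k^\times$. Suppose that for each variable the absolute values of its exponents add up to at most $2$. Then $S$ is $\pm q^\ZZ$-Tate. It is $q^\ZZ$-Tate if $p=2$, or if every variable which occurs twice occurs with opposite signs.
\end{lemma}

\begin{proof}
If a variable has exponent $\pm1$ in some equation, solve for it and substitute. This preserves the hypotheses. In the end all nonzero exponents are $\pm2$ and different equations have no common variable. After a change of coordinates, $S$ is empty or is the product of a split torus and some sets $\{x^2=c\}$. Each such set is one point if $p=2$, and none occurs under the sign condition.
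\end{proof}

\section{The gentle case}

In this section $A$ is gentle. Let $V=(V_v^i)_{v\in Q_0,\,i\in\ZZ}$ be a family of vector spaces of finite total dimension. For a thread $j$ put $W_j^i=\bigoplus_{h\in j}V^i_{v(h)}$. Let $G(V)$ be the group of families of automorphisms of the $W^i_j$ which are block upper triangular and have equal diagonal blocks at the two positions of each vertex.

A \emph{datum} is such a $V$ together with differentials $d:W_j^i\to W_j^{i+1}$, $d^2=0$. Morphisms of data are chain maps of the triangular form just described. Thus isomorphism is conjugation by $G(V)$, which we write as $g\cdot d$. The bounded complexes of projective modules are the data whose differential itself has this triangular form. It is convenient not to impose that condition.

Consider first any complex $(W,d)$ in which each $W^i$ is an ordered direct sum of blocks, and so carries a flag. Let $F$ run through the flag of $W^{i-1}$ and $F'$ through that of $W^{i+1}$. The subspaces $d(F)$ and $d^{-1}(F')$ form a chain. On each block of $W^i$, viewed as a subquotient, they induce the \emph{canonical filtration}.

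\begin{lemma}\label{bar}
{\rm(1)} In ordered bases compatible with the blocks, $d$ is conjugate under the unitriangular group to a unique monomial differential.

{\rm(2)} An endomorphism of a block which strictly lowers its canonical filtration is the only nonzero diagonal block of some block upper triangular chain endomorphism.
\end{lemma}

\begin{proof}
(1) This is Barannikov's normal form \cite{Ba}; see \cite[Section 2.1]{H2}. Uniqueness follows from the Bruhat normal form of the individual matrices.

(2) We may assume that $d$ is monomial, so that it matches some basis vectors in pairs. The filtration lists first the boundaries, ordered by the block of their partner, then the unmatched vectors, and then the non-cycles, again ordered by the block of their partner. Let $e$ lie in an earlier step than $e'$. Send $e'$ to $e$. If both are boundaries or both are non-cycles, also send the partner of $e'$ to the appropriate multiple of the partner of $e$, which lies in an earlier block. Send all other basis vectors to zero. This is a chain map, and such maps suffice by linearity.
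\end{proof}

Ordered bases of the $V_v^i$ give ordered bases of the $W^i_j$. We write $\widehat U$ for the product of the full unitriangular groups of the $W^i_j$. It is usually not contained in $G(V)$.

\begin{lemma}\label{thick}
Let $X$ be a split datum. There are ordered bases of the $V^i_v$, a triple $H,U,s$ as in Lemma \ref{springer} and an $H$-equivariant family of data $X(h)$, $h\in H$, with the following properties.
\begin{itemize}
\item[(1)] $X\cong X(h)$ for some $h\in sU(k)$, and the differential $m$ of $X(s)$ is monomial.
\item[(2)] There is an affine fibration $\Af^a\times sU\to\widehat U\cdot m$ of the form $(z,h)\mapsto g(z)\cdot X(h)$ with $g(z)\in G(V)$.
\end{itemize}
\end{lemma}

\begin{proof}
A subdivision of the $V^i_v$ into ordered blocks subdivides the $W^i_j$, each block having two copies. Let $\widehat P$ be the full block upper triangular group of the $W^i_j$ and $\widehat R$ its unipotent radical. Let $P$ and $R$ be their intersections with $G(V)$. We refine the subdivision step by step, keeping two properties of the differential $d$ of $X$, over every extension field:
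\begin{itemize}
\item[(i)] $\widehat R\cdot d'=R\cdot d'$ for all $d'\in\widehat P\cdot d$;
\item[(ii)] every isomorphism between two points of $\widehat P\cdot d$ lies in $P$.
\end{itemize}
Both hold for the trivial subdivision, where $\widehat R=R$ and $P=G(V)$.

Suppose that the first copy of a block $b$ has a nontrivial canonical filtration. Subdivide $b$ along this filtration, and mark the new groups by primes. All $d'\in\widehat P'\cdot d$ induce the same filtration on that copy, so (ii) is preserved. Let $N$ be the unipotent radical of the new parabolic subgroup of $GL(b)$. Let $N_1$ denote $N$ acting on the first copy and $\Delta N$ denote $N$ acting on both. Then $\widehat R'=\Delta N\,\widehat R\,N_1$, and $N_1\cdot d'\subset\widehat R\cdot d'$ by Lemma \ref{bar}(2). Hence $\widehat R'\cdot d'=\Delta N\,R\cdot d'=R'\cdot d'$, which is (i).

The process stops when all canonical filtrations are trivial. By Lemma \ref{bar}(1) and (i), we may then assume that $d$ is block monomial: each copy of a block is either unmatched or matched isomorphically with one other. Comparing matched blocks shows that an $\widehat R$-orbit contains only one block monomial differential. The matching arranges the blocks into paths and cycles. Choose bases in which all the isomorphisms are identities, except for one on each cycle. These exceptional matrices form an element $h$ of a product $H$ of general linear groups, and varying $h$ defines the family.

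By (ii), passing to diagonal blocks maps $\Aut X$ onto the centralizer of $h$. If an eigenvalue of $h$ lay outside $k$, this centralizer would have a nonsplit torus as a quotient. That is impossible, because $X$ is split. So we may assume $h\in sU(k)$ with $s$ diagonal.

Let $\mathfrak m$ be the orbit of $m$ under the block diagonal part of $\widehat U$. By (i), the action map $R\times\mathfrak m\to\widehat U\cdot m$ is surjective. Its fibres are cosets of stabilizers in $R$. These are affine spaces, being defined by linear equations, and they all have dimension $\dim R-\dim\widehat R\cdot m$. Both varieties are smooth and irreducible, so the map is flat. Finally, fix one block in each path and cycle. Unique unitriangular base changes in the other blocks bring a point of $\mathfrak m$ to the form $X(h)$ with $h\in sU$. This proves (2).
\end{proof}

For data $X,Y,L$, let $Z(X,Y,L)$ be the variety of triangular isomorphisms $g:V^Y\oplus V^X\to V^L$ such that $g^{-1}\cdot d^L$ has the form $\sm{d^Y&*\\0&d^X}$. Put $\Theta=q^\ZZ$ if $p=2$ or $\Gamma_A$ is bipartite, and $\Theta=\pm q^\ZZ$ otherwise.

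\begin{proposition}\label{tate}
If the data $X,Y,L$ are split, then $Z(X,Y,L)$ is $\Theta$-Tate.
\end{proposition}

\begin{proof}
Choose bases and monomial differentials $m^X,m^Y,m^L$ by Lemma \ref{thick}. Let $\mathcal S$ be the set of differentials $\sm{d'&*\\0&d''}$ with $d'\in\widehat U\cdot m^Y$ and $d''\in\widehat U\cdot m^X$. By Lemmas \ref{thick} and \ref{springer}, it suffices to show that
\[
\{(d,g)\mid d\in\widehat U\cdot m^L,\ g^{-1}\cdot d\in\mathcal S\}
\]
is $\Theta$-Tate.

\emph{Step 1.} Order the bases of the direct sum with those of $Y$ first. Let $U_1$ be the full unitriangular group of the $W^i_j$ for this order. It preserves $\mathcal S$. On a Bruhat cell, $g$ is uniquely $unu'$, where $u\in\widehat U\cap G(V^L)$, the matrix $n$ is monomial on each $V^i_v$ with a fixed permutation, and $u'$ runs through an affine subspace of $U_1$. The factors $u$ and $u'$ only contribute an affine space. Put $U_2=n^{-1}\widehat Un$, the unitriangular group of a second order, and $m'=n^{-1}\cdot m^L$. We are left with the pairs $(n,d)$ such that $d\in\mathcal S\cap U_2\cdot m'$.

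By Lemma \ref{bar}(1), $\mathcal S$ is the disjoint union of the orbits $U_1\cdot m$, where $m=\sm{m^Y&\mu\\0&m^X}$ is monomial. Stratify by the places of the nonzero entries of $\mu$. On each stratum $(u,\mu)\mapsto u\cdot m$ is an affine fibration. So we must study
\[
Z_1(m)=\{u\in U_1\mid u\cdot m\in U_2\cdot m'\}
\]
as a family over the torus of nonzero entries of $n$ and $\mu$.

\emph{Step 2.} If the two orders differ, choose adjacent vectors $e,e'$ of the first which are inverted in the second. Exchanging them gives a third order, with group $U_3$ and sets $Z_3(m)$. Let $u^+(x)\in U_1$ and $u^-(x)\in U_2\cap U_3$ be the elementary matrices on $\langle e,e'\rangle$. The group $N=U_1\cap U_3$ is normalized by $GL(\langle e,e'\rangle)$. With $Z_N(m)=Z_1(m)\cap N$ we have $Z_3(m)\cong\Af^1\times Z_N(m)$.

Apply Lemma \ref{bar}(2) with $\langle e,e'\rangle$ as one block and all other blocks of dimension one. For one of the two signs it gives $u^\pm(x)\cdot m=r(x)\cdot m$ with $r(x)\in N$. (If $e$ and $e'$ are both unmatched, this is trivial.) If the sign is $+$, then $Z_1(m)\cong\Af^1\times Z_N(m)$. If it is $-$, we use
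\begin{equation}\label{sl2}
u^+(x)=u^-(x^{-1})\,s(x)\,u^-(x^{-1}),\qquad s(x)=\sm{0&x\\-x^{-1}&0},\quad x\neq0.
\end{equation}
It shows that $Z_1(m)$ is the union of the closed subset $Z_N(m)$ and the family of the $Z_N(s(x)\cdot m)$ over $x\in\Gm$. All these identifications are regular in the parameters.

By induction we reach the second order, where the set in question is $U_2$ if $m=m'$ and is empty otherwise. It remains to treat the solution sets of the systems
\[
n\sigma\cdot m=m^L,
\]
where $\sigma$ is a product of matrices $s(x)$ in independent variables.

\emph{Step 3.} Such a system has no solution unless the nonzero entries on both sides are in the same places. In that case there is one monomial equation for each entry. Each basis vector is matched at most once. Therefore an entry of $\mu$ occurs once, a variable $x$ at most twice, and an entry of $n$ at most once for each of its two positions. Thus Lemma \ref{monomial} applies.

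If $\Gamma_A$ is bipartite, give the threads signs $\epsilon_j$ which are opposite on adjacent threads. Raise each equation for an entry of $W^i_j\to W^{i+1}_j$ to the power $\epsilon_j(-1)^i$. Then each entry of $n\sigma$ on $W^i_j$ can only appear with exponent $-\epsilon_j(-1)^i$. So the two occurrences of $x$, and those of an entry of $n$, have opposite signs.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{parity}}]
Represent $X,Y,L$ by minimal complexes of projectives, and suppose first that they are bounded. The extension of $X$ by $Y$ defined by a cocycle is homotopy equivalent to $L$ if and only if it is isomorphic to $L'=L\oplus C$. Here $C$ is the contractible complex determined by the terms of $X,Y,L$; if there is none, all our Hall numbers vanish. Hence $|Z(X,Y,L')(E)|$ is the product of $|\Ext(X^E,Y^E)_{L^E}|$, the number of coboundaries and the number of automorphisms of the complex $L'^E$.

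By Proposition \ref{tate} over $\mathbb F_{q^d}$, every Frobenius eigenvalue $\alpha$ of $Z(X,Y,L')$ satisfies $\alpha^d\in\pm q^{d\ZZ}$. The sign is absent if $p=2$ or $\Gamma_A$ is bipartite, and then Lemma \ref{roots}(2) and \eqref{F} give the result. In general we apply that lemma with $2d$ for extensions of odd degree, and over $\mathbb F_{q^2}$ for those of even degree.

For unbounded complexes, let $\sigma$ be the brutal truncation far below all cohomology and all band summands. Since $Y$ is exact there, each cocycle for $(\sigma X,\sigma Y)$ extends to one for $(X,Y)$, uniquely up to a coboundary. The middle term is $L$ if and only if the truncated extension is isomorphic to $\sigma L'$. Truncated strings are sums of strings, so $d$ is unchanged. We may therefore use $Z(\sigma X,\sigma Y,\sigma L')$.
\end{proof}

\begin{proposition}\label{odd}
If $p$ is odd, $\Gamma_A$ is not bipartite and $|Q_1|>|Q_0|$, then $D^b(A^{\bar k})$ is bad.
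\end{proposition}

\begin{proof}
We first construct two closed walks. Remove leaves from $\Gamma_A$ as long as possible. The remaining graph is not a cycle, so any two of its directed edges are joined by a reduced walk. In it, choose a reduced walk $w$, with first edge $e$, which begins and ends at a vertex of valency at least three. Choose directed edges $a\ne a'$ which can precede $w$ and $b\ne b'$ which can follow it.

Let $D$ be the set of changes of degree along reduced walks from $e$ to $e$. It is closed under addition. Going many times around an odd cycle, in either direction, produces positive, negative and odd elements of $D$. So $D$ is a subgroup of odd index in $\ZZ$. If a walk from $e$ to $e^{-1}$ changes the degree by $r$, its inverse is a walk from $e$ to $e^{-1}$ which changes it by $-r$. Closing both in the same way gives $2r\in D$, whence $r\in D$. Consequently any graded walks which pass through $e$ or $e^{-1}$ in degree $0$ can be joined into a closed graded walk.

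Let $X$ be the complex of a closed graded walk containing two disjoint copies of $awb$. Let $Y$ be that of one containing disjoint copies of $a'wb'$ and of its inverse. All entries are $1$, and $e$ has degree $0$ in all four copies. We take the part of $X$ from the first copy of $w$ up to the second to be $u^N$, where $N$ is large and $u$ is a closed graded walk which begins with $wb$ and ends with $a$.

For $i=1,2$, pair the $i$-th copy of $w$ in $X$ with the $i$-th copy in $Y$. Each edge of $w$ then gives a plane in $V^Y\oplus V^X$, which appears at two positions. Twist the identification between the two appearances of the first plane by $g_i\in GL_2$. For $g_i=u^+(x_i)$ the resulting complex is an extension of $X$ by $Y$. Base changes move $g_i$ along $w$. At each end of $w$ the two walks part, so Lemma \ref{bar}(2) absorbs one of the subgroups $u^\pm$. Interchanging $a$ with $a'$, or $b$ with $b'$, changes the sign at that end. We may thus assume that $u^-$ is absorbed at both ends. By \eqref{sl2} we can then replace $g_i$ by $s(x_i)$.

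The new complex is monomial and comes from a single closed walk $\gamma$. This walk crosses the first and the second pair forwards, and then the first and the second pair backwards. It collects the factors $-x_1^{-1},x_2,x_1^{-1},-x_2$. So the complex is $B(\gamma,(x_2/x_1)^{\pm2})$. Moreover $\gamma=u^Nz$, where $z$ begins with $wb'$ and does not depend on $N$. If $\gamma$ were a proper power, the Fine--Wilf periodicity lemma would make $u$ and $z$ powers of one word, although $b\neq b'$. So $B(\gamma,c)$ is absolutely indecomposable.

Let $K$ contain $\sqrt{-1}$ and split $X$ and $Y$. Let $c\in K$ be a nonsquare and $L=B(\gamma,c)$. Every extension $E/K$ is conservative for $\{X,Y,L\}$, and we have seen that $F^{L^E}_{X^E,Y^E}\ne0$ if $[E:K]$ is even.

For a complex in which all $W_j$ are acyclic, consider the torsion of $\bigoplus_jW_j$, that is, its determinant with respect to bases of the $V^i_v$. Each basis is used twice, so the torsion is well defined modulo squares. It is multiplicative in extensions and trivial on contractible complexes. It equals $1$ for $X$ and $Y$, and $c$ for $L$. If $[E:K]$ is odd, then $c$ is a nonsquare in $E$, and therefore $F^{L^E}_{X^E,Y^E}=0$. No rational function behaves in this way.
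\end{proof}

\begin{proof}[\textbf{Proof of the Main Theorem for gentle algebras}]
By Theorem \ref{parity} and Proposition \ref{odd}, it remains to prove existence when $\Gamma_A$ has exactly one cycle and this cycle is odd. Then there are no closed graded walks. All objects are sums of strings, so they are defined and split over $\mathbb F_p$. By Theorem \ref{parity} over $\mathbb F_p$, the generic functions exist over every finite field containing $\mathbb F_{p^2}$.
\end{proof}

\section{The tubular case}

\begin{lemma}\label{padic}
Let $n\ge2$ and let $\Omega\subset\Af^1_{\bar k}$ be an open neighbourhood of $0$. Let $g_\varepsilon$ be a Laurent polynomial in variables $\xi_i$, $i\in\ZZ/n$, whose coefficients are regular functions of $\varepsilon\in\Omega$. Suppose that $g_0=\sum_i\gamma_i\xi_{i+1}/\xi_i$ with all $\gamma_i\ne0$. Then there is no integer $R$ with the following property: for almost all $\varepsilon$ and all sufficiently large $E$, the fibres of $g_\varepsilon:(E^\times)^n\to E$ have the same size, with at most $R$ exceptions.
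\end{lemma}

\begin{proof}
Suppose that $R$ exists. Let $[\,\cdot\,]$ be the Teichm\"uller lift to the Witt vectors, and let $\tilde g_\varepsilon$ be obtained by lifting each coefficient. For $0<N<|E|-1$ we have $\sum_{t\in E}[t]^N=0$. So
\[
S_N:=\sum_\xi[g_\varepsilon(\xi)]^N=\sum_tc_t[t]^N,
\]
where $t$ runs through at most $R$ values and $c_t$ does not depend on $N$. Hence, with $N_{ij}=np^r(p^l+i-j)$, $p^l>R$ and $E$ large, the determinant $\det(S_{N_{ij}})_{0\le i,j\le R}$ is zero.

If $p^r$ divides $N$, then $[g_\varepsilon(\xi)]^N\equiv\tilde g_\varepsilon([\xi])^N \pmod{p^{r+1}}$. For large $E$ it follows that $S_N\equiv(|E|-1)^n\operatorname{CT}(\tilde g_\varepsilon^N)$, where $\operatorname{CT}$ is the constant term. Thus
\begin{equation}\label{hankel}
\det\bigl(\operatorname{CT}(\tilde g_\varepsilon^{N_{ij}})\bigr)\equiv0\pmod{p^{r+1}}
\end{equation}
for almost all $\varepsilon$. The Witt coordinates of this determinant are regular functions on $\Omega$. So \eqref{hankel} also holds for $\varepsilon=0$.

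Now $\operatorname{CT}(\tilde g_0^{nm})$ is a unit times $(nm)!/(m!)^n$. Its valuation is
\[
\kappa(m)=\frac{n\,s(m)-s(nm)}{p-1},
\]
where $s$ is the sum of the digits in base $p$. We have $\kappa(pm)=\kappa(m)$, and $\kappa(p^l-c)=(n-1)l+O(1)$ for fixed $c>0$. So the diagonal entries have valuation $\kappa(1)$, while the valuations of the entries with $i<j$ tend to infinity with $l$. For large $l$ the determinant has valuation exactly $(R+1)\kappa(1)$, whatever $r$ is. This contradicts \eqref{hankel} for large $r$.
\end{proof}

\begin{proposition}\label{tubular}
If $\XX$ is tubular, then $D^b(\coh\XX)$ is bad.
\end{proposition}

\begin{proof}
Let $n$ be the order of $\vec\omega$. Choose a coordinate $z$ such that $\infty$ has weight $n$ and $0,1$ are ordinary points. Write $S_t$ for the simple sheaf at an ordinary point $t$. Put $Y_0=\bigoplus_{i\in\ZZ/n}\cO(i\vec\omega)$. By Serre duality there are no maps between different summands, and the only nonzero extension groups are the lines $\Ext^1(\cO(i\vec\omega),\cO((i+1)\vec\omega))$.

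Choose a line in the fibre of $Y_0$ at $0$ with all coordinates nonzero. Let $V\supset Y_0$ be the bundle of sections having at most a simple pole at $0$, with residue in this line. The connecting map $\Hom(Y_0,S_0)\to\Ext^1(Y_0,Y_0)$ is bijective. Hence $\Ext^1(Y_0,V)=0$, and $\Hom(Y_0,V)$ consists of the constant diagonal matrices.

Let $C_i$ be a rational endomorphism of $Y_0$ whose only nonzero entry is in place $(i+1,i)$ and has a simple pole at $1$. Define $Y_\varepsilon$ by applying $\prod_i(1+\varepsilon C_i)$, which has determinant one, to the stalk of $Y_0$ at $1$. The summands of $Y_0$ have distinct characters at $\infty$, so the value there of a map $Y_\varepsilon\to V$ or $Y_\varepsilon\to Y_\varepsilon$ is a diagonal matrix. By semicontinuity, for $\varepsilon$ in a neighbourhood $\Omega$ of $0$, this evaluation is bijective on $\Hom(Y_\varepsilon,V)$ and injective on $\End Y_\varepsilon$. In particular $Y_\varepsilon$ is split over its field of definition.

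Let $M:Y_\varepsilon\to V$ have the value $D=\operatorname{diag}(\xi_i)$ at $\infty$. The function $\det M$ has at most a simple pole at $0$ and no other pole. So
\[
\det M=\xi_1\cdots\xi_n\bigl(1-\varepsilon g_\varepsilon(\xi)/z\bigr)
\]
for a regular family of Laurent polynomials $g_\varepsilon$. The cone of $M$ is $S_t$ if and only if all $\xi_i$ are nonzero and $\varepsilon g_\varepsilon(\xi)=t$.

To find $g_0$, write $M=D+\varepsilon M'$ modulo $\varepsilon^2$. Then $M'+D\sum_iC_i$ is regular at $1$. The entry $M'_{i+1,i}$ is a differential form with at most simple poles, at $0$ and $1$. By the residue theorem, its residue at $0$ is a fixed nonzero multiple of $\xi_{i+1}$. By the definition of $V$, so is the residue of $M'_{ii}$. Taking the residue of $\operatorname{tr}(D^{-1}M')$ gives $g_0=\sum_i\gamma_i\xi_{i+1}/\xi_i$ with all $\gamma_i\ne0$.

Suppose that the generic functions exist over all finite fields containing $K$, and that our construction is defined over $K$. Let $(\varepsilon,t)$ be a closed point of a suitable dense open subset of $\Omega\times\Af^1$. The triple $\{Y_\varepsilon,V[-1],S_{\varepsilon t}[-1]\}$ is split over the residue field. By Lemma \ref{roots}(1), $g_\varepsilon^{-1}(t)$ has a counting polynomial. After shrinking the open subset, the compactly supported cohomology sheaves of this family are lisse. They are then extensions of pure lisse sheaves \cite[3.3.1, 3.4.1]{De}. So the signed number of eigenvalues of each weight is constant, and the counting polynomial does not depend on $(\varepsilon,t)$. For almost all $\varepsilon$, a bounded number of values of $t$ have been removed. This contradicts Lemma \ref{padic}.
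\end{proof}

\section{The general case}

In this section we work over $\bar k$. We need a form of badness which descends along coverings. For a constructible set $Z$ over a finite field $K$, let $\mu(Z)$ be the sum of the multiplicities of its roots in $-|K|^\ZZ$.

\begin{definition}
A category $\cT$ is \emph{critical} if over every sufficiently large finite field it has absolutely indecomposable objects $X_m,Y_m,L_m$, for $m\gg0$, such that:
\begin{itemize}
\item[(C1)] the projectivization of $\Ext(X_m,Y_m)_{L_m}$ has $\mu\ne0$;
\item[(C2)] there is a nonzero function $\delta$ on objects such that, for every $P\in\cT$, the dimensions of $\Hom(P,X_m)$, $\Hom(P,Y_m)$, $\Hom(P,L_m)$, divided by $m$, tend to $\delta(P)$, $\delta(P)$, $2\delta(P)$.
\end{itemize}
\end{definition}

A critical category is bad by Lemma \ref{roots}(1). On a category generated by an exceptional sequence, cohomological functors of finite type are representable \cite{BK}. So (C2) is preserved by every faithful exact functor from such a category to the perfect derived category of a finite dimensional algebra or dg algebra. In particular, criticality passes from such a subcategory to the whole category.

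A \emph{fork} for an object $M$ is a pair of indecomposable objects $N_1,N_2$ with no nonzero maps between them and with $\Hom(M,N_i)\ne0$ for $i=1,2$.

\begin{lemma}\label{gadget}
Let $\XX$ be domestic with three weighted points. Then $\cB[M]$ is critical in each of the following cases:
\begin{itemize}
\item[(1)] $\cB=D^b(\coh\XX)\times\cB'$ and $M=(M',M'')$, where $M'\ne0$ and $M''$ has a fork;
\item[(2)] $\cB=D^b(\coh\XX)$ and $M$ is an indecomposable torsion sheaf of length at least two at a weighted point.
\end{itemize}
\end{lemma}

\begin{proof}
In case (1), after a shift, some summand of $M'$ is a sheaf with a simple quotient $S$. In case (2) let $S$ be the top of $M$. On line bundles of very negative degree, $\Ext^1(S,-)$ is a subfunctor of $\Hom(M,-[1])$. Let $\vec x_1,\vec x_2$ belong to two weighted points outside the support of $S$. Choose a line bundle $N$ with $\Ext^1(S,N)\ne0$, and put
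\[
N_3=N(\vec x_1-m\vec c)[1],\quad N_4=N(\vec x_2-m\vec c)[1],\quad N_5=N_3(\vec c),\quad N_6=N_4(\vec c).
\]
The only maps between different ones go from $N_3,N_4$ to $N_5,N_6$. In all four cases there is a map which is invertible at the support of $S$.

In case (1) let $N_1,N_2$ be the fork. Define a subfunctor $F$ of $\Hom(M,-)$ on the six objects by taking $\Hom(S,-)$ on $N_3,\dots,N_6$, and a line stable under $\End N_i$ for $i=1,2$. In case (2) put $N_i=N'(\vec x_i)[1]$ for $i=1,2$, where $N'$ is a fixed line bundle with $\Ext^1(\tau S,N')\ne0$. Let $F=\Hom(\overline M,-)$, where $\overline M$ is the quotient of $M$ of length two. For large $m$ there are no maps from $N_1,N_2$ to the other four objects, and $F$ kills the maps in the opposite direction because $\Ext^1(S,N')=0$.

In both cases each $F(N_i)$ is a line, and the only radical maps acting nontrivially are those from $N_3,N_4$ to $N_5,N_6$. Consider a map from $\cE^r$ to a sum of objects $N_i$, with components in $F$. It is a matrix with $r$ columns and six horizontal stripes. Since $\Hom^*(\cB,\cE)=0$, two such maps have isomorphic cones if and only if they differ by column operations, row operations within a stripe, and additions of rows from stripes $3,4$ to stripes $5,6$.

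Fix $x,y\in K\setminus\{0,1\}$ and write rows as linear forms. Let $Y_m$ and $X_m$ be the cones given by
\[
\begin{array}{c|cccccc}
\text{stripe}&1&2&3&4&5&6\\ \hline
Y_m&u_1&u_2&u_1-u_2&u_1-yu_2&&\\
X_m&w_1&w_2&&&w_1-w_2&w_1-xw_2
\end{array}
\]
Suppose that an extension of $X_m$ by $Y_m$ is the cone of such a matrix, with four columns and these eight rows. Its components in $\cB$ and in $\langle\cE\rangle$ then split. So it is obtained by adding forms in $w_1,w_2$ to the rows of $Y_m$. Coboundaries remove these additions from stripes $1,2,3$ in a unique way. Thus the extensions in question form a plane, and the only altered row is $u_1-yu_2+\xi_1w_1+\xi_2w_2$.

Let $P_i=\langle u_i,w_i\rangle$, and let $P$ be spanned by the rows in stripes $3,4$. The isomorphism class is that of the configuration formed by $P_1$, $P_2$, the lines of stripes $3,4$, and the lines of stripes $5,6$ modulo $P$. The plane $P$ is complementary to both $P_i$ exactly when $\xi_1\xi_2\ne0$. In that case the configuration amounts to four lines in $P_1$. With $z=\xi_2/\xi_1$, their slopes in the basis $u_1,\xi_1w_1$ are
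\[
0,\qquad1,\qquad\frac{1+z}{1-y},\qquad\frac{x+z}{x(1-y)}.
\]
Their cross-ratio is $(c+1+xy)/(c+x+y)$, where $c=z+xy/z$.

Choose $c\in K$ such that $z^2-cz+xy$ is irreducible. The cross-ratio then lies in $K\setminus\{0,1\}$ and defines an object $L_m$ over $K$. The projectivization of $\Ext(X_m,Y_m)_{L_m}$ is a pair of conjugate points, so $\mu=1$. The three objects are absolutely indecomposable, because only scalars preserve four distinct lines in a plane. Finally, $\dim\Hom(P,N_i)/m$ has the same limit for $i=3,\dots,6$ and any object $P$, and this limit is not always zero. Up to triangles with fixed third terms, $X_m,Y_m,L_m$ are sums of two, two and four of these $N_i$. This gives (C2).
\end{proof}

Let $\Lambda$ be a finite dimensional basic algebra, possibly with a cohomological grading and zero differential. Suppose that it has a further grading by integer \emph{weights}. Its \emph{cover} is the category with objects $(v,i)$, for $v$ a vertex and $i\in\ZZ$, in which the morphisms $(v,i)\to(v',i')$ are the elements from $v$ to $v'$ of weight $i'-i$. Such a category is \emph{directed} if it has no cycle of nonzero nonisomorphisms. We call it critical if the derived category of some finite full subcategory is critical.

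\begin{lemma}\label{cover}
If the cover is directed and critical, then $\per\Lambda$ is critical.
\end{lemma}

\begin{proof}
View $X_m,Y_m,L_m$ as weight graded dg modules, and write $\langle i\rangle$ for the shift of weights. In $\per\Lambda$ the space of morphisms from $X$ to $Y$ is $\bigoplus_i\Hom(X,Y\langle i\rangle)$. Endomorphisms of nonzero weight are nilpotent. Hence our objects stay absolutely indecomposable, and a graded object which becomes isomorphic to $L_m$ is some $L_m\langle j\rangle$. Condition (C2) is preserved.

Let $Z$ be the projectivization of $\Ext(X_m,Y_m)_{L_m}$ in $\per\Lambda$. The weights define an action of $\Gm$ on $\Lambda$, and hence on $Z$. The complement of the fixed locus has a finite partition into pieces with geometric quotients, and each orbit defined over $E$ has $|E|-1$ points. So this complement has $\mu=0$. The fixed points correspond to graded triangles $Y_m\langle i\rangle\to L_m\langle j\rangle\to X_m$. It suffices to show that $i=j=0$ for large $m$.

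The integers $i,j$ are bounded, since our objects come from a fixed finite subcategory. Suppose that a pair $(i,j)$ occurs for infinitely many $m$. Choose a shifted projective $P$ for which $f(r)=\delta(P\langle r\rangle)$ is not identically zero. This function has finite support, and the triangles give $2f(r-j)\le f(r)+f(r-i)$. Summing over $r$ shows that equality holds throughout. So the Laurent polynomial $2T^j-1-T^i$ annihilates $\sum_rf(r)T^r$, and $i=j=0$.
\end{proof}

\begin{corollary}\label{wild}
The derived category of a wild acyclic quiver is critical. So is $\cB[M]$ if $\dim\Hom(M,N)\ge3$ for some exceptional object $N\in\cB$.
\end{corollary}

\begin{proof}
In Lemma \ref{gadget}(1), take $\cB'=D^b(\bar k\times\bar k)$ and $M=(S,\bar k\times\bar k)$. The objects $N_3,\dots,N_6$ are preinjective modules over a tame hereditary algebra. So $X_m,Y_m,L_m$ are modules over one fixed one-point extension algebra $\Lambda$. A wild quiver is strictly wild \cite[Chapters XVIII and XIX]{SS}: some bimodule defines a fully faithful exact functor from $\Lambda$-modules to its representations. This functor preserves the numbers of homomorphisms, automorphisms and short exact sequences, hence also $|\Ext(X,Y)_L|$. The limits in (C2) exist by representability, and they are not all zero because the dimensions grow linearly.

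For the second claim, $\cE$ and $N$ generate the derived category of a graded Kronecker quiver. Use the degrees of its arrows as weights. The cover contains a wild Kronecker quiver, and Lemma \ref{cover} applies.
\end{proof}

Call $\cB$ \emph{branched} if it is the derived category of a quiver of type $D_n$ $(n\ge4)$, $E_{6,7,8}$, $\widetilde D_n$ or $\widetilde E_{6,7,8}$. Call it \emph{tubular} if it is that of a tubular weighted projective line.

\begin{proposition}\label{grow}
Let $0\ne M\in\cB$. If $\cB$ is branched, then $\cB[M]$ is branched, tubular or critical. If $\cB$ is tubular, then $\cB[M]$ is critical.
\end{proposition}

\begin{proof}
In the tubular case we may assume that a summand of $M$ is a bundle. Then Corollary \ref{wild} applies with a line bundle of large degree.

Let $\cB$ be branched and $M$ indecomposable. If $M$ is transjective, which is automatic in Dynkin type, then it is projective for some orientation. So $\cB[M]$ comes from a tree with one more leaf, and is branched or wild. If $M$ is a simple sheaf, then $\cB[M]$ comes from a weighted projective line with at least three weighted points. This is branched or tubular, or contains a wild star. For a longer torsion sheaf at a weighted point we use Lemma \ref{gadget}(2). At an ordinary point we use Corollary \ref{wild} with the shift of an exceptional bundle of rank two.

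Next, every nonzero object of a branched category has a fork. In tame type take $N_3,N_4$ from the proof of Lemma \ref{gadget}. In Dynkin type we may assume that a summand is the projective at a vertex $i$, with all arrows pointing away from $i$. Take its uniserial quotients ending at two successors of the branch vertex.

Now let $M$ be decomposable, so that it is a sum of shifted indecomposable modules $M_1,M_2,\dots$. In the triangular algebra give weight $1$ to $M_2$, weight $3$ to the summands after it, and weight $0$ to everything else. The cover contains copies $\cB_0,\cB_1,\cB_2$ of $\cB$, and the subcategories
\[
\cT=(\cB_0\times\cB_1)[(M_1,M_2)],\qquad\cT'=(\cT\times\cB_2)[(M_1,M_2)],
\]
where in $\cT'$ the object $M_1$ lies in $\cB_1$. If $\cB$ is tame, $\cT$ is critical by Lemma \ref{gadget}(1). If $\cB$ is Dynkin, $\cT$ comes from a tree with at least two branch vertices. Either this tree is wild, or it has type $\widetilde D$ and $\cT'$ is critical by Lemma \ref{gadget}(1). In all cases Lemma \ref{cover} shows that $\cB[M]$ is critical.
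\end{proof}

\begin{corollary}\label{D4}
Let $\cC$ be a connected component of a directed cover of an algebra. Suppose that $\cC$ is not critical and has a full subcategory derived equivalent to $D_4$. Then $\cC$ is finite, and its derived category is branched or tubular.
\end{corollary}

\begin{proof}
Add objects to the $D_4$ one at a time, keeping the subcategory connected. By Proposition \ref{grow}, every stage is branched or tubular, and only the last stage can be tubular.

If $\cC$ is infinite, it is stable under a nonzero shift of weights. So some stage of type $D_n$ or $\widetilde D_n$ contains three pairwise orthogonal translates of the $D_4$. Their projectives span a direct summand of the Grothendieck group. With the symmetrized Euler form, this group is the lattice $D_n=\{x\in\ZZ^n\mid\sum x_i\text{ is even}\}$, or its direct sum with a radical $\ZZ$. The three root systems project onto the standard ones on three disjoint sets of four coordinates. So the $r$-th sublattice contains a vector $(2e_{i_r},a_r)$, where $a_r=0$ in Dynkin type. Two of the $a_r$ have the same parity. Half the sum of these two vectors lies in the Grothendieck group but not in our direct summand, a contradiction.
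\end{proof}

\begin{proposition}\label{local}
Suppose that the cover $\cC$ of an algebra $\Lambda$ is directed, is not critical, and has no full subcategory derived equivalent to $D_4$. Then $\Lambda$ is gentle.
\end{proposition}

\begin{proof}
Order the objects compatibly with the morphisms. For $u<v$ put $H(u,v)=\cC(u,v)$ and $H(v,u)=H(u,v)^*$. These spaces have dimension at most two by Corollary \ref{wild}. We call $u,v$ \emph{parallel} if the dimension is two. For a cyclically ordered triple, composition is a trilinear form on $H(u,v)\otimes H(v,w)\otimes H(w,u)$. Rotating the order of a finite full subcategory, while keeping these forms, does not change its repetitive category. So it does not change its derived category \cite{Ha}. We rotate freely.

\emph{Step 1: three objects.} Let $u,v$ be parallel and $w<u<v$. This subcategory is the one-point extension of the Kronecker quiver by $M=H(w,-)$. By Corollary \ref{wild}, $M$ is regular, of dimension $(r,r)$ with $r=r_w\le2$.

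We claim that for $r=2$ it is a sum of two nonisomorphic simple regular modules. Otherwise $H(u,v)$ has a basis $x,y$ such that $x$ is invertible on $M$ and $x^{-1}y$ is nilpotent. If $y$ acts as zero, the module attached to $v$ over the parallel pair $w,u$ is not regular, which is impossible. If not, the category is $w\rightrightarrows u\rightrightarrows v$ with $xy=yx$ and $y^2=0$. Give $x,y$ the weights $0,1$. In the resulting cover, the objects $w_i$ $(i\ge0)$, $u_i$ $(i\le0)$ and all $v_i$ span the path category of a doubly infinite line with one extra leaf. This contains a wild tree, contrary to Lemma \ref{cover}.

Thus for any parallel $u<v$ and any third object $w$, the trilinear form is a sum of $r_w$ decomposable terms, whose factors in each place are linearly independent. Let $\lambda_i$ be the factors belonging to the pair $u,v$. If $w$ lies between $u$ and $v$, then $\lambda_i\in H(u,v)$, and we let $Z_w$ be the set of lines they span. Otherwise $\lambda_i\in H(u,v)^*$, and we let $Z_w$ be the set of their kernels. We refer to these two cases as the two \emph{sides}.

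Suppose $r_w=2$. Then $u,v,w$ span $\cdot\rightrightarrows\cdot\rightrightarrows\cdot$ with $x_2y_1=y_2x_1=0$. A fourth object $w'$ defines a representation which is regular on each pair. After rescaling the arrows and identifying its three spaces, $x_1+y_1=x_2+y_2=1$, and so $x_1=x_2x_1=x_2$. Hence it is a sum of copies of the two uniserial modules of length three, and $Z_{w'}\subset Z_w$.

Call bases of the spaces $\cC(u,v)$ \emph{adapted} if every line in every $Z_w$ is a coordinate line. By the last paragraph, every subcategory with four objects has adapted bases. We regard the basis vectors as edges of a graph. A triangle is \emph{filled} if the trilinear form is nonzero on it. Two edges at a vertex are \emph{linked} if they lie in a filled triangle, which is then unique. Two parallel edges at $v$ are not linked, and every other edge at $v$ is linked to exactly one of them.

Let $r_{w_1}=r_{w_2}=1$, and let $e_i$ and $f_i$ join $w_i$ to $v$ and $u$. We record two facts.
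\begin{itemize}
\item[(i)] If $w_1,w_2$ are on the same side, then $e_1,e_2$ are linked if and only if $f_1,f_2$ are, and in that case $Z_{w_1}=Z_{w_2}$. Indeed, a nonzero map between simple regular modules is invertible.
\item[(ii)] If they are on opposite sides, say $u<w_1<v<w_2$, then the composite $u\to w_1\to v\to w_2$ is nonzero if and only if $Z_{w_1}\ne Z_{w_2}$.
\end{itemize}

\emph{Step 2: four objects.} We claim that among three edges at a vertex $v$, in adapted bases, the number of linked pairs is one or three. Suppose that it is zero or two. The other endpoints are then distinct, and we restrict to the four objects, ordered as $v<a<b<c$. Let $\Sigma$ consist of the three edges and the third sides of the filled triangles between them. If the edge to $b$ were linked to both others, composition would link those two as well. So $\Sigma$ spans a quiver of type $D_4$ or a commutative square, and is derived equivalent to $D_4$.

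It suffices to give the edges weights, additive on filled triangles, such that $\Sigma$ is exactly the set of edges of weight zero. Indeed, by hypothesis $\Sigma$ does not contain all edges. So the new cover has an infinite component containing $\Sigma$ as a full subcategory. This contradicts Corollary \ref{D4} and Lemma \ref{cover}.

Suppose that $v$ is parallel to none of $a,b,c$. In a filled triangle on $a,b,c$, the long side is outside $\Sigma$, and so is at least one short side; otherwise all three pairs would be linked. Give weight $1$ to every edge outside $\Sigma$, except that the long side of such a triangle gets the sum of the weights of its short sides.

If $v$ is parallel to two of $a,b,c$, then by Step 1 the edges at $v$ form two classes of mutually linked edges, with no links between the classes. So this case does not occur.

Finally, suppose that $v$ is parallel to exactly one object $u$, through edges $x,y$. Let $w_1,w_2$ be the other objects. Up to symmetry there are two possibilities.

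In the first, $e_1,e_2$ are both linked to $x$ but not to each other. By (ii), $w_1,w_2$ are on the same side. By (i), the only filled triangles are $(x,e_i,f_i)$. We take $\Sigma=\{y,e_1,e_2\}$ and give weight $1$ to $x$ and to the edges between $w_1$ and $w_2$. The $f_i$ then get weight $\pm1$.

In the second, $x,e_1,e_2,y$ are successively linked. Let $(e_1,e_2,g)$ be the filled triangle, so that $\Sigma=\{x,e_1,e_2,f_1,g\}$. By (i), $w_1,w_2$ are on opposite sides, and by (ii), $(f_1,f_2,g)$ is not filled. The remaining filled triangles are $(y,e_2,f_2)$ and possibly $(f_1,f_2,g')$, where $g'$ is parallel to $g$. So $y$, $f_2$ and $g'$ can be given weights $\pm1$. This proves the claim.

\emph{Step 3: the threads.} Suppose that for some parallel pair $u,v$ the sets $Z_w$ contain three different lines. By Step 1 they come from objects $w_1,w_2,w_3$ with $r=1$. By (i) and (ii), $e_i$ and $e_j$ are linked exactly when $w_i$ and $w_j$ are on opposite sides. This gives zero or two linked pairs, contrary to Step 2. So $\cC$ has adapted bases, and we choose them invariant under the shift of weights.

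By Step 2, the edges at each vertex fall into at most two classes, and two different edges are linked exactly when they lie in the same class. Let $\{e_a\}$ be a class at $v$, indexed by the other endpoints, and let $(e_a,e_b,g_{ab})$ be the filled triangles. The class of $e_a$ at $a$ consists of $e_a$ and the $g_{ab}$. So $g_{ab}$ and $g_{ac}$ lie in a filled triangle. Its third side lies in the class of $e_b$ at $b$, and therefore equals $g_{bc}$.

Thus the edges are partitioned into finite complete graphs, whose triangles are exactly the filled ones, and each vertex lies in at most two of them. Within each complete graph, rescale every edge to be the composite of consecutive edges. This can be done compatibly with the shift, which permutes the graphs freely. Their orbits, together with trivial threads, present $\Lambda$ as in Section 2.2.
\end{proof}

\begin{proof}[\textbf{Proof of the Main Theorem}]
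In case (a) the derived equivalence is defined over a finite field, and the generic functions exist by the Main Theorem of \cite{RZ}. Case (b) was treated in Section 4.

Conversely, suppose that $D^b(A^{\bar k})$ is not bad. The weights in (H) define a directed cover, which is not critical by Lemma \ref{cover}. Suppose that it has a full subcategory derived equivalent to $D_4$. By Corollary \ref{D4} its components are finite, hence isomorphic to $A^{\bar k}$, and $D^b(A^{\bar k})$ is branched or tubular. Proposition \ref{tubular} excludes the tubular case, so (a) holds. If there is no such subcategory, $A^{\bar k}$ is gentle by Proposition \ref{local}, and (b) holds by Proposition \ref{odd}.
\end{proof}

\end{document}
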